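\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem,booktabs,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\dd}{\,\mathrm{d}}

\title[Symmetry-free GPT cancellation]
{An Elementary Proof of Symmetry-Free High-Order GPT Cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives an elementary proof of the theorem of Deng, Liu, and Tao on the exact cancellation of generalized polarization tensors (GPTs) by planar multilayers without symmetry.
Their construction rests on a nondegeneracy condition, which they verified for one three-coating structure by computer certificates.
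We first show that every entry of the interface derivative is, up to row and column factors, the jump of a single product of two radial coefficients.
A short induction on the number of coatings then yields nondegenerate structures of every order, for every positive core conductivity different from the background, with no numerical computation.
Finally, we recover their particular three-coating structure by a calculation that is contained in the paper and can be checked with a pocket calculator.
\end{abstract}

\maketitle

\section{Introduction}

Consider a planar body made of a core and $K$ coatings, each of constant positive conductivity, in a background of conductivity one.
If $\sigma$ denotes the resulting coefficient and $H$ is an entire harmonic function, the potential $u=u_H$ is determined by
\begin{equation}\label{eq:problem}
 \nabla\cdot(\sigma\nabla u)=0\quad\text{in }\mathbb R^2,
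 \qquad
 (u-H)(x)=O(|x|^{-1})\quad\text{as }|x|\to\infty.
\end{equation}
The multipole coefficients of $u-H$ are given by the generalized polarization tensors (GPTs) \cite{AK}.
Ammari, Kang, Lee, and Lim \cite{AKLL} showed that coatings which cancel the leading GPTs improve near-cloaking, and Sun and Deng \cite{SD} proved that concentric coatings with this property exist for arbitrary radii.

For noncircular cores, the shapes of the coatings become additional unknowns.
Feng, Kang, and Lee \cite{FKL} optimized them numerically.
Kang, Li, and Sakaguchi \cite{KLS} used the implicit-function theorem to cancel the first-order tensor of any small perturbation of a disk.
Recently, Choi \cite{Choi} treated arbitrary analytic cores with two large coatings; his result has arbitrary outgoing order but concerns only uniform incident fields.

The closest work is that of Deng, Liu, and Tao \cite{DLT}, whose principal result cancels all contracted GPTs of total degree at most $2K+1$ without any symmetry.
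It has two parts.
The first \cite[Theorem~6.2]{DLT} deforms a concentric GPT-vanishing structure, provided that a conductivity Jacobian and $2K+1$ interface matrices are invertible.
The second \cite[Theorem~6.4]{DLT} removes this proviso for one structure with $K=3$.
It relies on two external certificates, one in $512$- and $768$-bit ball arithmetic and one in interval arithmetic on a $10^{-90}$ grid.
We know of no other proof.

The difficulty thus lies in the interface matrices.
Our observation is that their entries factor: after adding two terms that are continuous across the interface, each entry becomes the jump of one product.
The proof consists of the following steps.

\begin{enumerate}[label=\textnormal{(\roman*)},leftmargin=*,itemsep=0.4em]
\item \emph{Linearization.}
A shear in logarithmic coordinates gives the analytic dependence of the GPTs and their shape derivative in one calculation.
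The conditional theorem follows.

\item \emph{Nondegeneracy at every order.}
By the product formula, adding a distant coating of weak contrast borders each interface matrix by a row and a column, and the enlarged matrix is block triangular in the limit.
This gives symmetry-free structures for every $K$ without numerical work.

\item \emph{The three-coating structure.}
For the data of \cite{DLT}, the jumps telescope, and the seven determinants can be read from one table of five-digit numbers.
\end{enumerate}

Step (i) shortens the argument of \cite{DLT} but keeps its scheme.
The choice of controls, the frequency count, and the asymmetric cores are taken from that paper, and the shape derivative itself is known \cite{AKLZ}.
The radial recursion is standard \cite{AKLL}.
Devices related to step (ii) appear in \cite{Choi}, where the coatings are large, and in the work of Jin and Kong \cite{JK}, who propagate a sign change of a conductivity Jacobian by adding inner layers.
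In step (iii) the root is located, as in \cite{DLT}, by a preconditioned Newton map \cite{Kr}.
No result of these papers is assumed.
We use only the Lax--Milgram theorem, the contraction principle, and the analytic implicit-function theorem.

As in \cite{DLT}, the results are local in the shape.
The theorems of that paper on cyclically symmetric multilayers are separate results and are not revisited.

\subsection*{Organization of the paper}
Section~\ref{sec:formulation} fixes the notation, and Section~\ref{sec:results} states the results.
Sections~\ref{sec:conditional}, \ref{sec:all-orders}, and~\ref{sec:three} carry out steps (i), (ii), and (iii).

\section{Problem formulation and the nondegeneracy condition}
\label{sec:formulation}

This section describes the multilayers, sorts the cancellation conditions by frequency, and defines the matrices whose invertibility is at issue.

\subsection{Multilayers and the cancellation conditions}

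Write $z=x_1+ix_2=re^{i\theta}$.
Fix a core conductivity $\kappa>0$ and radii $0<r_0<\dots<r_K$, and put
\[
 \sigma_0=\kappa,\qquad
 \sigma_j=e^{\eta_j}\quad(1\le j\le K),\qquad
 \sigma_{K+1}=1.
\]
Let $\mathcal X=C^{2,\alpha}(\mathbb R/2\pi\mathbb Z;\mathbb R)^{K+1}$ with $0<\alpha<1$.
For small $h=(h_0,\dots,h_K)\in\mathcal X$, the curves $r=r_j+h_j(\theta)$ are strictly nested.
They divide the plane into phases $0,\dots,K+1$, numbered outward.
The multilayer $(h,\eta)$ has conductivity $\sigma_\ell$ in phase $\ell$.
Fourier coefficients are normalized by
$\widehat h_j(q)=\frac1{2\pi}\int_0^{2\pi}h_je^{iq\theta}\dd\theta$.

For harmonic polynomials $F$ and $H$, define the complex bilinear form
\[
 \mathscr M(F,H)=\int_{\mathbb R^2}(\sigma-1)\nabla u_H\cdot\nabla F\dd x .
\]
It is real on real polynomials, and it is symmetric by \eqref{eq:difference} below.
With $P_n^c=\operatorname{Re}z^n$ and $P_n^s=\operatorname{Im}z^n$, the contracted GPTs and their complex forms are
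\[
 M_{mn}^{\alpha\beta}=\mathscr M(P_m^\alpha,P_n^\beta),\qquad
 \mathbb N^+_{mn}=\mathscr M(z^m,z^n),\qquad
 \mathbb N^-_{mn}=\mathscr M(\bar z^m,z^n).
\]
The goal is
\begin{equation}\label{eq:target}
 M_{mn}^{\alpha\beta}=0
 \qquad(m,n\ge1,\quad m+n\le2K+1,\quad\alpha,\beta\in\{c,s\}).
\end{equation}
For any $q\ge1$, put $p=\lfloor q/2\rfloor$ and
\begin{equation}\label{eq:rows}
 \begin{aligned}
 I_q^+&=\{(m,q-m):1\le m\le\min(p,K)\},\\
 I_q^-&=\{(m,q+m):1\le m\le K-p\}.
 \end{aligned}
\end{equation}
Together these sets contain $K$ pairs $(m,n)$, all with $m\le K$, and $n\pm m=q$ on $I_q^\pm$.
Since $\mathscr M$ is real and symmetric, \eqref{eq:target} is equivalent to
\begin{equation}\label{eq:complex-target}
 \mathbb N^-_{nn}=0\quad(1\le n\le K),\qquad
 \mathbb N^\pm_{mn}=0\quad\bigl((m,n)\in I_q^\pm,\ 1\le q\le2K+1\bigr).
\end{equation}

\subsection{Radial roots and interface matrices}

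When $h=0$, the incident field $z^n$ produces a potential $U_n(r)e^{in\theta}$ with $U_n$ real.
Integration in $\theta$ shows that only the tensors $\mathbb N^-_{nn}$ can then be nonzero.
A zero $\bar\eta$ of
\[
 \mathcal G(\eta)=\Bigl(\frac{\mathbb N^-_{nn}(0,\eta)}{2\pi n}\Bigr)_{n=1}^K
\]
is called a \emph{radial root}.
Let $[\,\cdot\,]_j$ denote the outer trace minus the inner trace on $r=r_j$, and set
\begin{equation}\label{eq:C}
 C^\pm_{j,mn}=r_j\Bigl[\sigma\Bigl(U_m'U_n'\pm\frac{mn}{r^2}U_mU_n\Bigr)\Bigr]_j .
\end{equation}
For each $q$, choose a set $\mathcal J_q\subset\{0,\dots,K\}$ of $K$ interfaces.
Let $S_q$ be the real $K\times K$ matrix with entries $C^\pm_{j,mn}$, rows $(m,n)\in I_q^\pm$, and columns $j\in\mathcal J_q$.
We list $I_q^+$ before $I_q^-$, each by increasing $m$.
Because $U_n$ and $\sigma U_n'$ are continuous, these are the matrices of \cite[Section~6.2]{DLT}.

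\begin{definition}
A radial root $\bar\eta$ is \emph{nondegenerate} if $D\mathcal G(\bar\eta)$ and $S_1,\dots,S_{2K+1}$ are invertible.
\end{definition}

The interface controls are the complex numbers $c=(c_{j,q})$ with $1\le q\le2K+1$ and $j\in\mathcal J_q$.
They define the perturbation $Ec\in\mathcal X$ by
\[
 (Ec)_j=2\operatorname{Re}\sum_{q:\,j\in\mathcal J_q}c_{j,q}e^{-iq\theta}.
\]
Let $\mathcal X_{\rm free}$ consist of the $g\in\mathcal X$ with $\widehat g_j(q)=0$ for all these pairs $(j,q)$.

\section{Main results without geometric symmetry}
\label{sec:results}

The first two theorems recover \cite[Theorems~6.2 and~6.4]{DLT}.

\begin{theorem}\label{thm:conditional}
Let $\bar\eta$ be a nondegenerate radial root.
There are neighborhoods $\mathcal U$ of $0$ in $\mathcal X_{\rm free}$ and $\mathcal V$ of $(0,\bar\eta)$ such that, for every $g\in\mathcal U$, exactly one $(c,\eta)=(c(g),\eta(g))\in\mathcal V$ makes the multilayer $(g+Ec,\eta)$ satisfy \eqref{eq:target}.
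Its interfaces are strictly nested, and its conductivities are finite, positive, and isotropic.
The map $g\mapsto(c(g),\eta(g))$ is real analytic and sends $0$ to $(0,\bar\eta)$.
If $\widehat g_j(q)=0$ for all $j$ and all $0\le q\le2K+1$, then
\begin{equation}\label{eq:quadratic}
 \|c(g)\|+|\eta(g)-\bar\eta|\le C\|g\|_{\mathcal X}^2 .
\end{equation}
\end{theorem}

In the remaining statements, $\mathcal J_q=\{1,\dots,K\}$ for every $q$.
Only the coatings are then adjusted, and the perturbation of the core can be prescribed freely.

\begin{theorem}\label{thm:three}
Let $K=3$, $\kappa=4$, and $(r_0,r_1,r_2,r_3)=(\frac12,\frac{33}{50},\frac{41}{50},1)$.
There is exactly one radial root whose contrasts $\gamma_j=(\sigma_j-\sigma_{j+1})/(\sigma_j+\sigma_{j+1})$, $0\le j\le3$, lie in the cube
\[
 Q=\{\gamma:|\gamma-\gamma^\circ|_\infty\le5\cdot10^{-6}\},\qquad
 \gamma^\circ=(0.89730,\,-0.82307,\,0.44813,\,-0.08095).
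\]
This root is nondegenerate.
Hence Theorem~\ref{thm:conditional} applies to it and cancels all contracted GPTs with $m+n\le7$.
\end{theorem}

\begin{remark}
On the box $B_{\rm rad}$ used in \cite{DLT}, the contrasts equal $(0.897298,$ $-0.823069,$ $0.448130,$ $-0.080951)$ to six decimals.
They lie in $Q$, so the root above is the root considered there.
The high-precision enclosures of \cite{DLT} are not needed for the theorem and are not reproduced.
\end{remark}

The next theorem extends the unconditional result to all orders.

\begin{theorem}\label{thm:all-orders}
For every $K\ge1$ and every $\kappa\in(0,\infty)\setminus\{1\}$, there are radii $r_0<\dots<r_K$ that admit a nondegenerate radial root with $\sigma_j\ne\sigma_{j+1}$ for $0\le j\le K$.
\end{theorem}

\begin{corollary}\label{cor:asymmetric}
Take a root from Theorem~\ref{thm:three} or~\ref{thm:all-orders}, and put $d=2K+2$.
For small $s\ne0$, the convex core with support function
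\[
 \xi_s(\theta)=r_0+s\cos d\theta+\frac{3s}5\cos\Bigl((d+1)\theta+\frac{\pi}{2d}\Bigr)
\]
admits $K$ coatings that satisfy \eqref{eq:target}, with $\|c\|+|\eta-\bar\eta|=O(s^2)$.
No isometry of the plane other than the identity preserves the resulting conductivity.
\end{corollary}

For the root of Theorem~\ref{thm:three}, this is the family of \cite[Corollary~6.5]{DLT}.

\section{Linearization and proof of the conditional theorem}
\label{sec:conditional}

We first compute the derivative of the GPTs at a concentric structure and then apply the implicit-function theorem.

\begin{lemma}\label{lem:linearization}
Each $\mathbb N^\pm_{mn}$ is real analytic in $(h,\eta)$ near $(0,\bar\eta)$, and at that point
\begin{equation}\label{eq:derivative}
 D_h\mathbb N^\pm_{mn}[h]=2\pi\sum_{j=0}^KC^\pm_{j,mn}\,\widehat h_j(n\pm m).
\end{equation}
\end{lemma}

\begin{proof}
Let $a$ be a bounded, uniformly positive, symmetric matrix field that equals $I$ outside a fixed disk.
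Define $u_H^a$ and $\mathscr M_a$ as before, with $a$ in place of $\sigma$.
The function $\phi=u_H^a-H$ is the Lax--Milgram solution, among functions of finite Dirichlet energy modulo constants, of
\begin{equation}\label{eq:weak}
 \int\nabla\phi\cdot\nabla\psi=-\int(a-I)\nabla(H+\phi)\cdot\nabla\psi
 \qquad\text{for all }\psi .
\end{equation}
Since operator inversion is analytic, $\nabla\phi\in L^2$ and $\mathscr M_a(F,H)$ are analytic in $a\in L^\infty$.
Let $b$ be a second such field.
Testing \eqref{eq:weak} with $\psi=u_F^b-F$ gives
\[
 \int(a-I)\nabla u_H^a\cdot\nabla u_F^b=\mathscr M_a(F,H)-\int\nabla\phi\cdot\nabla\psi .
\]
Exchanging $(a,H)$ with $(b,F)$ and subtracting, we obtain
\begin{equation}\label{eq:difference}
 \mathscr M_a(F,H)-\mathscr M_b(H,F)=\int(a-b)\nabla u_H^a\cdot\nabla u_F^b .
\end{equation}
In particular, $\mathscr M_a$ is symmetric.
For large $R$, Green's formula gives
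\begin{equation}\label{eq:green}
 \mathscr M_a(F,H)=\int_{r=R}\bigl(F\,\partial_ru_H^a-u_H^a\,\partial_rF\bigr)\dd s .
\end{equation}
Hence $\mathscr M_a$ is unchanged when $a$ is pulled back by a diffeomorphism that is the identity outside a disk.

We now use the conformal coordinates $z=e^{t+i\theta}$.
Choose $\chi_j\in C_c^\infty(\mathbb R)$ with $\chi_j(\log r_k)=\delta_{jk}$, and put
$f=\sum_j\chi_j(t)\log(1+h_j(\theta)/r_j)$.
For small $h$, the shear $(t,\theta)\mapsto(t+f,\theta)$ satisfies $1+f_t>0$.
It is therefore a diffeomorphism, and it maps the concentric phases onto the perturbed ones.
If $\sigma$ denotes the conductivity of $(0,\eta)$, the pullback of the conductivity of $(h,\eta)$ is
\[
 a=\sigma\begin{pmatrix}(1+f_\theta^2)/(1+f_t)&-f_\theta\\-f_\theta&1+f_t\end{pmatrix}.
\]
This is an analytic $L^\infty$-valued function of $(h,\eta)$, which proves the first assertion.

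Take $\eta=\bar\eta$, $b=\sigma I$, $u=U_ne^{in\theta}$, and $v=U_me^{\pm im\theta}$.
By \eqref{eq:difference}, the increment of $\mathbb N^\pm_{mn}$ is
\[
 -\iint\sigma\,(f_t,f_\theta)\cdot W\dd t\dd\theta+O(\|h\|^2),
 \qquad
 W=(u_tv_t-u_\theta v_\theta,\ u_tv_\theta+u_\theta v_t).
\]
In each phase $\operatorname{div}W=v_t\Delta u+u_t\Delta v=0$, so the main term equals
$\sum_j\int_0^{2\pi}f\,[\sigma W_1]_j\dd\theta$.
On $r=r_j$ we have $f=h_j/r_j+O(\|h\|^2)$ and $[\sigma W_1]_j=r_jC^\pm_{j,mn}e^{i(n\pm m)\theta}$.
This gives \eqref{eq:derivative}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conditional}]
Regard \eqref{eq:complex-target}, with $h=g+Ec$, as a system for $(c,\eta)$ with parameter $g$.
It holds at $g=0$, $c=0$, $\eta=\bar\eta$.
Varying $\eta$ keeps the structure concentric and so changes only the tensors $\mathbb N^-_{nn}$.
By \eqref{eq:derivative}, the controls of frequency $q$ change, to first order, only the tensors indexed by $I_q^\pm$.
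After $\mathbb N^-_{nn}$ is divided by $2\pi n$, the derivative in $(\eta,c)$ is therefore
\[
 \operatorname{diag}\bigl(D\mathcal G(\bar\eta),\,2\pi S_1,\dots,2\pi S_{2K+1}\bigr).
\]
It is invertible, and the analytic implicit-function theorem gives the map and its uniqueness.
The interfaces are nested because $h$ is small, and the coating conductivities are $e^{\eta_j}$.
If $g$ has no frequencies $0,\dots,2K+1$, then \eqref{eq:derivative} vanishes at $h=g$ for every tensor in \eqref{eq:complex-target}.
Thus $Dc(0)g=0$ and $D\eta(0)g=0$, and Taylor's formula gives \eqref{eq:quadratic}.
\end{proof}

The corollary follows from the three theorems as in \cite[Section~6.5]{DLT}.

\begin{proof}[Proof of Corollary~\ref{cor:asymmetric}]
For small $s$ we have $\xi_s+\xi_s''>0$, so $\xi_s$ is the support function of the convex curve $(\xi_s+i\xi_s')e^{i\theta}$.
This curve is a radial graph $r=r_0+h_0$ with $h_0=\xi_s-r_0+O(s^2)$ in $C^{2,\alpha}$.
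Apply Theorem~\ref{thm:conditional} to $g=(h_0,0,\dots,0)$.
The $O(s^2)$ bound follows from \eqref{eq:quadratic} and the local Lipschitz continuity of $(c,\eta)$.

Adjacent conductivities are distinct, so an isometry that preserves $\sigma$ preserves its innermost curve of discontinuity, and hence the core.
Translations affect only the first harmonic of a support function.
An isometry therefore replaces $\widehat\xi_s(k)$, $k\ge2$, either by $e^{ik\beta}\widehat\xi_s(k)$ or by $e^{ik\beta}\overline{\widehat\xi_s(k)}$, for some angle $\beta$.
In the first case, invariance for $k=d,d+1$ gives $e^{i\beta}=1$.
The isometry is then a translation that preserves a bounded set, so it is the identity.
In the second case, invariance makes $\widehat\xi_s(d+1)^d/\widehat\xi_s(d)^{d+1}$ real, whereas this number is nonzero and purely imaginary.
\end{proof}

\section{A product formula and nondegeneracy at every order}
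\label{sec:all-orders}

We first factor the entries \eqref{eq:C} and then build nondegenerate roots one coating at a time.

\subsection{The product formula}

Put $x_j=r_j^2$ and $\gamma_j=(\sigma_j-\sigma_{j+1})/(\sigma_j+\sigma_{j+1})\in(-1,1)$ for $0\le j\le K$.
Then $\sigma_\ell=\prod_{j\ge\ell}(1+\gamma_j)/(1-\gamma_j)$.
Fixing the core conductivity amounts to the constraint
\begin{equation}\label{eq:constraint}
 \prod_{j=0}^K(1+\gamma_j)=\kappa\prod_{j=0}^K(1-\gamma_j).
\end{equation}
Both $\eta$ and $(\gamma_1,\dots,\gamma_K)$ are analytic coordinates on this hypersurface.
Starting from $A_{0,n}=1$ and $B_{0,n}=0$, define
\begin{equation}\label{eq:recursion}
 A_{j+1,n}=A_{j,n}+\gamma_jx_j^{-n}B_{j,n},\qquad
 B_{j+1,n}=B_{j,n}+\gamma_jx_j^nA_{j,n}.
\end{equation}
Finally, let $w_\ell=\prod_{j=\ell}^K(1-\gamma_j^2)$, with $w_{K+1}=1$, and
\[
 Z^+_{\ell,mn}=w_\ell B_{\ell,m}B_{\ell,n},\qquad
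 Z^-_{\ell,mn}=w_\ell A_{\ell,m}B_{\ell,n}.
\]

\begin{lemma}\label{lem:product}
We have $A_{\ell,n}>0$ and $\mathcal G_n=2B_{K+1,n}/A_{K+1,n}$.
Moreover, for $(m,n)\in I_q^\pm$,
\begin{equation}\label{eq:product}
 C^\pm_{j,mn}=\frac{4mn\,r_j^{-q-1}}{A_{K+1,m}A_{K+1,n}}
 \bigl(Z^\pm_{j+1,mn}-Z^\pm_{j,mn}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The recursion can be written as
\[
 A_{j+1,n}\pm x_j^{-n}B_{j+1,n}=(1\pm\gamma_j)\bigl(A_{j,n}\pm x_j^{-n}B_{j,n}\bigr).
\]
Since $x_j$ increases with $j$, induction gives $A_{j+1,n}>x_j^{-n}|B_{j+1,n}|$.
The same two identities express the continuity of flux and potential for the function
\[
 U_n=k_{\ell,n}\bigl(A_{\ell,n}r^n-B_{\ell,n}r^{-n}\bigr)\ \text{ in phase }\ell,
 \qquad
 k_{\ell,n}=\frac{\prod_{j\ge\ell}(1-\gamma_j)}{A_{K+1,n}},
\]
which is therefore the radial solution.
It satisfies
\begin{equation}\label{eq:split}
 U_n'+\frac nrU_n=2nk_{\ell,n}A_{\ell,n}r^{n-1},\qquad
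 U_n'-\frac nrU_n=2nk_{\ell,n}B_{\ell,n}r^{-n-1}.
\end{equation}
The second identity and \eqref{eq:green} give $\mathbb N^-_{nn}=4\pi nB_{K+1,n}/A_{K+1,n}$.

The mixed products $\sigma U_m'U_n$ and $\sigma U_mU_n'$ have no jump, so \eqref{eq:C} is the same as
\[
 C^\pm_{j,mn}=r_j\Bigl[\sigma\Bigl(U_m'\mp\frac mrU_m\Bigr)\Bigl(U_n'-\frac nrU_n\Bigr)\Bigr]_j .
\]
Now insert \eqref{eq:split} and use $\sigma_\ell\prod_{j\ge\ell}(1-\gamma_j)^2=w_\ell$.
\end{proof}

From now on $\mathcal J_q=\{1,\dots,K\}$.
By Lemma~\ref{lem:product}, a radial root is a zero of $(B_{K+1,n})_{n=1}^K$ on the hypersurface \eqref{eq:constraint}.
The matrix $D\mathcal G$ is invertible exactly when this zero is \emph{regular}, that is, when the Jacobian in $(\gamma_1,\dots,\gamma_K)$ is invertible.
The prefactor in \eqref{eq:product} is a row factor times a column factor, so $S_q$ may be replaced by
\[
 \widetilde S_q=\bigl(Z^\pm_{j+1,mn}-Z^\pm_{j,mn}\bigr)_{(m,n)\in I_q^\pm,\ 1\le j\le K}.
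\]

\subsection{Adding a distant coating}

\begin{proof}[Proof of Theorem~\ref{thm:all-orders}]
Fix $N\ge1$.
For $K=0,1,\dots,N$, we construct a concentric structure with core conductivity $\kappa$, $K$ coatings, and nonzero contrasts, such that
\begin{enumerate}[label=\textnormal{(\alph*)}]
\item it is a regular zero of $(B_{K+1,n})_{n=1}^K$;
\item $B_{K+1,n}\ne0$ for $K<n\le N$;
\item $\widetilde S_q$ is invertible for $1\le q\le N$.
\end{enumerate}
This suffices, because $N$ is arbitrary.
For $K=0$, conditions (a) and (c) are empty, and $B_{1,n}=\gamma_0x_0^n\ne0$ because $\kappa\ne1$.

Suppose that such a structure with $K-1$ coatings is given, and call it the old structure.
Keep its radii and add an interface with
\[
 x_K=\varepsilon^{-1},\qquad\gamma_K=-\lambda\varepsilon^K .
\]
The unknowns are $\gamma_1,\dots,\gamma_{K-1},\lambda$, and $\gamma_0$ is determined by \eqref{eq:constraint}.
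By \eqref{eq:recursion},
\begin{equation}\label{eq:new-layer}
 A_{K+1,n}=A_{K,n}-\lambda\varepsilon^{K+n}B_{K,n},\qquad
 B_{K+1,n}=B_{K,n}-\lambda\varepsilon^{K-n}A_{K,n}.
\end{equation}
The equations $B_{K+1,n}=0$, $1\le n\le K$, extend analytically to $\varepsilon=0$.
There, the first $K-1$ are the old equations and do not involve $\lambda$, and the last is $B_{K,K}=\lambda A_{K,K}$.
The old contrasts and $\lambda_0=B_{K,K}/A_{K,K}$ thus form a regular zero, and $\lambda_0\ne0$ by the old condition (b).
The implicit-function theorem continues this zero to small $\varepsilon>0$, where $\lambda$ is just a rescaling of $\gamma_K$.
This proves (a), and all contrasts are nonzero.

As $\varepsilon\to0$, we have $\lambda\to\lambda_0$, and $w_\ell$, $A_{\ell,n}$, $B_{\ell,n}$ tend to their old values for $\ell\le K$.
For $n>K$, formula \eqref{eq:new-layer} gives $|B_{K+1,n}|\to\infty$, which proves (b).

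By \eqref{eq:rows}, the matrix $\widetilde S_q$ has the old rows and one new row.
Its first $K-1$ columns converge, and in the old rows their limit is the old matrix.
For (c), it is therefore enough to show that a multiple of the last column converges to a vector whose only nonzero entry is in the new row.
Since $B_{K+1,m}=0$ for $m\le K$, the entries of the last column are
\[
 -w_KB_{K,m}B_{K,n}\quad\text{on }I_q^+,\qquad
 -\lambda\varepsilon^{K-n}A_{K+1,m}A_{K,n}+O(1)\quad\text{on }I_q^-.
\]
Let $p=\lfloor q/2\rfloor$.

If $p\ge K$, then $I_q^-$ is empty and the new row is $(K,q-K)$.
The entries with $m<K$ tend to zero by the old condition (a).
The new entry has a nonzero limit by the old condition (b), since $K\le q-K\le N$.

If $p<K$, the new row is the pair in $I_q^-$ with the largest $n$, namely $n=K+q-p>K$.
After the column is multiplied by $\varepsilon^{q-p}$, this entry tends to $-\lambda_0A_{K,m}A_{K,n}\ne0$, and all others tend to zero.

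Thus (c) holds for small $\varepsilon>0$, and the induction is complete.
\end{proof}

\section{The three-coating structure}
\label{sec:three}

This section proves Theorem~\ref{thm:three}, using only Lemma~\ref{lem:product}.
We first locate the root and then test the seven matrices.

Put $\widetilde B_{\ell,n}=x_{\ell-1}^{-n}B_{\ell,n}$ and $\rho_j=x_{j-1}/x_j$, so that
$(\rho_1,\rho_2,\rho_3)=(\frac{625}{1089},\frac{1089}{1681},\frac{1681}{2500})$.
Then $A_{1,n}=1$, $\widetilde B_{1,n}=\gamma_0$, and \eqref{eq:recursion} becomes
\begin{equation}\label{eq:scaled}
 A_{j+1,n}=A_{j,n}+\gamma_j\rho_j^n\widetilde B_{j,n},\qquad
 \widetilde B_{j+1,n}=\rho_j^n\widetilde B_{j,n}+\gamma_jA_{j,n}.
\end{equation}
Three steps of this recursion at $\gamma^\circ$ give Table~\ref{tab:AB}.

\begin{table}[H]
\centering\small
\caption{The radial coefficients at $\gamma^\circ$, rounded to five decimals.}
\label{tab:AB}
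\begin{tabular}{@{}crrrrrr@{}}
\toprule
$n$&$1$&$2$&$3$&$4$&$5$&$6$\\
\midrule
$A_{2,n}$&$0.57614$&$0.75674$&$0.86039$&$0.91987$&$0.95401$&$0.97361$\\
$\widetilde B_{2,n}$&$-0.30809$&$-0.52751$&$-0.65344$&$-0.72572$&$-0.76720$&$-0.79100$\\
$A_{3,n}$&$0.48669$&$0.65753$&$0.78077$&$0.86259$&$0.91478$&$0.94740$\\
$\widetilde B_{3,n}$&$0.05859$&$0.11773$&$0.20791$&$0.28440$&$0.33998$&$0.37783$\\
$A_{4,n}$&$0.48350$&$0.65322$&$0.77565$&$0.85788$&$0.91100$&$0.94458$\\
$\widetilde B_{4,n}$&$0.00000$&$0.00000$&$0.00000$&$-0.01169$&$-0.02732$&$-0.04177$\\
\bottomrule
\end{tabular}
\end{table}

By \eqref{eq:scaled}, $A_{\ell,n}$ is a combination of the even squarefree monomials in $\gamma_0,\dots,\gamma_3$, and $\widetilde B_{\ell,n}$ of the odd ones, with coefficients in $[0,1]$.
Each of their four partial derivatives is therefore bounded by $4$ on $Q$, and they differ from their values at $\gamma^\circ$ by at most $8\cdot10^{-5}$.
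Hence \emph{Table~\ref{tab:AB} is valid throughout $Q$ with error less than $10^{-4}$.}

\subsection{The radial root}

Define $\Phi=(\Phi_0,\dots,\Phi_3)$ by
\begin{align*}
 \Phi_0&=\tfrac15\textstyle\prod_j(1+\gamma_j)-\tfrac45\prod_j(1-\gamma_j),\\
 \Phi_n&=B_{4,n}=(\gamma_1+\gamma_0\rho_1^n)(x_1^n+\gamma_2\gamma_3\rho_2^n)
 +(1+\gamma_0\gamma_1\rho_1^n)(\gamma_3+\gamma_2x_2^n),\quad 1\le n\le3.
\end{align*}
Its zeros in $Q$ are the radial roots with contrasts in $Q$.
Substitution gives
\[
 10^6\,\Phi(\gamma^\circ)=(1.65,\ 0.64,\ 0.90,\ 1.11)
\]
with errors below $0.01$.
Put
\[
 L=\begin{pmatrix}
 0.917&0.554&0.224&0.180\\
 0.132&0.526&0.404&0.487\\
 0.025&0.210&0.360&0.658\\
 0.005&0.082&0.276&0.781
 \end{pmatrix},\qquad
 Y=\frac12\begin{pmatrix}
 3&-5&5&-2\\
 -1&10&-17&8\\
 1&-12&37&-24\\
 0&3&-11&10
 \end{pmatrix}.
\]
The matrix $L$ is $D\Phi(\gamma^\circ)$ rounded to three decimals.
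Each component of $\Phi$ is a combination of squarefree monomials with coefficients in $[-1,1]$, so its second derivatives are bounded by $4$.
Thus $D\Phi$ differs from $L$ by less than $10^{-3}$ in each entry on $Q$.
In the maximum norm, $\|Y\|=37$ and $\|I-YL\|=0.285$.
Consequently,
\[
 \|I-YD\Phi\|\le0.285+37\cdot0.004<\tfrac12\quad\text{on }Q,
 \qquad
 |Y\Phi(\gamma^\circ)|_\infty<2.5\cdot10^{-6}.
\]
The map $\gamma\mapsto\gamma-Y\Phi(\gamma)$ is therefore a contraction of $Q$ into itself, and both $Y$ and $D\Phi$ are invertible.
It follows that $\Phi$ has exactly one zero in $Q$.
This is a regular zero of $(\Phi_1,\Phi_2,\Phi_3)$ on the hypersurface $\Phi_0=0$, so $D\mathcal G$ is invertible there.

\subsection{The interface matrices}

The sum of the columns $j=\ell,\dots,3$ of $\widetilde S_q$ telescopes.
Hence $S_q$ is invertible if and only if the matrix
\[
 T_q=\bigl(Z^\pm_{\ell,mn}-Z^\pm_{4,mn}\bigr)_{(m,n)\in I_q^\pm,\ 1\le\ell\le3}
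\]
is invertible.
At the root, its entries are
\[
 w_\ell B_{\ell,m}B_{\ell,n}\quad\text{on }I_q^+,\qquad
 w_\ell A_{\ell,m}B_{\ell,n}-A_{4,m}B_{4,n}\quad\text{on }I_q^-.
\]
Here $B_{\ell,n}=x_{\ell-1}^n\widetilde B_{\ell,n}$, and $(w_1,w_2,w_3)=(0.25609,\,0.79394,\,0.99345)$ to within $10^{-5}$.
For example, Table~\ref{tab:AB} gives
\[
 10^3\,T_5\approx\begin{pmatrix}
 0.2014&2.784&2.275\\
 0.2014&4.292&3.342\\
 20.25&17.73&37.08
 \end{pmatrix}.
\]
No entry of any $T_q$ vanishes.
Scale the rows and columns of $T_q$ to the form
\[
 \begin{pmatrix}1&1&1\\1&y_1&y_2\\1&y_3&y_4\end{pmatrix},
 \qquad\text{with determinant }\ \Delta_q=(y_1-1)(y_4-1)-(y_2-1)(y_3-1).
\]
Inserting the entries of Table~\ref{tab:AB} with their errors $\pm10^{-4}$ shows that each $y_i$ is within $2\%$ of the value in Table~\ref{tab:y}.

\begin{table}[H]
\centering\small
\caption{The normalized interface matrices.}
\label{tab:y}
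\begin{tabular}{@{}cllrrrrl@{}}
\toprule
$q$&$I_q^+$&$I_q^-$&$y_1$&$y_2$&$y_3$&$y_4$&$\Delta_q$\\
\midrule
1&&$(1,2),(2,3),(3,4)$&$2.835$&$6.417$&$0.2764$&$3.033$&$>7$\\
2&$(1,1)$&$(1,3),(2,4)$&$-6.201$&$71.13$&$-0.8512$&$44.66$&$<-160$\\
3&$(1,2)$&$(1,4),(2,5)$&$-0.2905$&$7.970$&$0.1775$&$4.139$&$>1$\\
4&$(1,3),(2,2)$&$(1,5)$&$1.382$&$1.138$&$0.0803$&$0.8677$&$>0.04$\\
5&$(1,4),(2,3)$&$(1,6)$&$1.542$&$1.469$&$0.0633$&$0.1620$&$<-0.005$\\
6&$(1,5),(2,4),(3,3)$&&$1.620$&$1.681$&$1.806$&$2.170$&$>0.05$\\
7&$(1,6),(2,5),(3,4)$&&$1.661$&$1.808$&$1.946$&$2.671$&$>0.1$\\
\bottomrule
\end{tabular}
\end{table}

For $q\ne5$, this accuracy already gives the bounds in the last column.
For $q=5$, the first two rows of $T_5$ have the same first entry $w_1\gamma_0^2x_0^5$.
Therefore
\[
 y_1=\frac{\widetilde B_{2,2}\widetilde B_{2,3}}{\widetilde B_{2,1}\widetilde B_{2,4}}
 >\frac{0.52741\cdot0.65334}{0.30819\cdot0.72582}>1.540,
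 \qquad
 y_2=\frac{\widetilde B_{3,2}\widetilde B_{3,3}}{\widetilde B_{3,1}\widetilde B_{3,4}}
 <\frac{0.11783\cdot0.20801}{0.05849\cdot0.28430}<1.474 .
\]
Since $y_3>0.062$ and $y_4<0.166$, we obtain
\[
 \Delta_5<-0.540\cdot0.834+0.474\cdot0.938<-0.005 .
\]
All seven matrices are invertible, and Theorem~\ref{thm:three} is proved. \qed

\end{document}
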